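\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\def\F{\mathcal{F}} \def\G{\mathcal{G}} \def\K{\mathcal{K}}
\def\II{\mathfrak{I}}
\def\E{\mathbb{E}} \def\P{\mathbb{P}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}}
\def\un{\mathbf{1}} \def\dd{\mathrm{d}} \def\ee{\mathrm{e}}
\def\eps{\varepsilon} \def\perf{\mathrm{Perf}}
\def\dtv{d_{\mathrm{TV}}} \def\unk{\mathord{?}}
\def\ctwa{coupling time with ambiguities}
\renewcommand{\le}{\leqslant} \renewcommand{\ge}{\geqslant}

\begin{document}

\title[A renewal inequality for coupling times with ambiguities]
{A renewal inequality for coupling times with ambiguities and a short proof of the B\'erard--Piau ergodicity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

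\keywords{Interacting particle systems, Coupling from the past, Ergodicity, Renewal inequality}
\subjclass[2020]{60J25, 60K35}

\begin{abstract}
B\'erard and Piau proved that a particle system with a subcritical \ctwa\ is ergodic. Their proof follows the ambiguities into the past, generation after generation, and then resolves them one by one. We give a proof in which the coupling property is used once, at the origin. A union bound shows that the probability $p$ that the origin never forgets the initial configuration satisfies $p\le mp$, where $m<1$ is the growth parameter. We also recover their bounds on the speed of convergence and on the decay of correlations, with the same hypotheses and constants.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and motivations}

This note concerns a criterion of B\'erard and Piau~\cite{BP07} for the ergodicity of a particle system driven by finitely many local rules. We first describe the criterion and our proof in words. Precise definitions are in section~\ref{s:def}.

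\subsection{Coupling times}

Build the system from Poisson processes of updates, and observe the state of site $0$ just before time $0$. A finite negative random time is an \textit{ordinary coupling time} if the observed state does not depend on the initial configuration whenever the dynamics starts before that time. This is coupling from the past, as in Propp and Wilson~\cite{PW}.

A \textit{\ctwa} asks for less. It consists of a time $T$ and a finite set $H$ of updates. When the dynamics starts before $T$, the observed state may depend on the initial configuration, but only through the list of the updates of $H$ which are performed. Moreover, one must be able to decide whether an update belongs to $H$ without looking at earlier times.

Each update reads the states of finitely many sites. Let $m$ denote the mean total number of readings made by the updates of $H$. The main theorem of~\cite{BP07} says that, if $m<1$, an ordinary coupling time exists and the system is ergodic.

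\subsection{Earlier proofs}

We know of two proofs, the original one and its revision on $\Z^d$ in~\cite{BP12}. Both attach a shifted copy of $(H,T)$ to each reading made by $H$, then to each reading made by these copies, and so on. This is akin to the clans of ancestors of Ferrari, Fern\'andez and Garcia~\cite{FFG}.

In~\cite{BP07}, the coupling property is first transferred to all these random points. Three inductions follow. One shows that the generations are adapted to the backward filtration. Another bounds the mean size of generation $n$ by $m^n$. A third runs through all the points in chronological order and resolves their ambiguities.

\subsection{A one-step argument}

Our proof of ergodicity needs neither this construction, nor the transfer, nor the three inductions. Let $p(t)$ denote the probability that the observed state depends on the configuration at time $-t$. If it does, and if $-t<T$, then some state read by $H$ depends on that configuration too. For a reading made at time $v$, this last event involves only updates earlier than $v$, while the choice of the reading involves none of them. Therefore
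$$
p(t)\le\P[T\le -t]+\E\Big[\sum_{\text{readings }(v,y)}p(t+v)\Big].
$$
Letting $t\to\infty$ gives $p(\infty)\le m\,p(\infty)$, hence $p(\infty)=0$.

Several ingredients come from earlier work. The independence just used also drives the first moment estimates of~\cite{BP07}. Recursive bounds on the probability that a site is undetermined are familiar for discrete-time dynamics with high noise, see H\"aggstr\"om and Steif~\cite{HS} and the envelope automata of~\cite{BMM,MST}. From the latter we borrow the symbol $\unk$ of section~\ref{ss:corr}. Conditioning on the first generation to get a renewal equation is classical for age-dependent branching processes, see~\cite[chapter IV]{AN}. Our contribution is to observe that the function $p$, whose definition does not involve $(H,T)$, itself satisfies a closed inequality of this kind.

\subsection{Organization of the paper}

Section~\ref{s:def} recalls the setting, and section~\ref{s:stat} states the ergodicity theorem with its three quantitative companions. The whole proof of ergodicity is in sections~\ref{ss:ren} and~\ref{ss:erg}. The rest of section~\ref{s:proof} treats the quantitative statements. We do not revisit the applications of~\cite{BP07} to nucleotide substitution models.

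\section{Formal setting}\label{s:def}

The definitions are those of~\cite{BP07}, in lighter notation.

\subsection{Dynamics based on Poisson processes}

Fix a finite set $S$ of at least two states and a finite set $\II$ of rules. Rule $i$ consists of a finite set $A_i\subset\Z$, a set $\ell_i\subset S^{A_i}$, a state $s_i$ and a rate $r_i>0$. (Rules of rate zero can be discarded.)

Let $\Psi=(\Psi(x,i))_{x\in\Z,\,i\in\II}$ be independent Poisson processes on $]-\infty,0[$, defined on their canonical space $(\Omega,\F,\P)$. The process $\Psi(x,i)$ has rate $r_i$ and points $\Psi(x,i,1)>\Psi(x,i,2)>\cdots$. Almost surely, all these points are distinct.

An \textit{update} is a triple $\alpha=(x,i,k)$. It occurs at time $\tau_\alpha:=\Psi(x,i,k)$ and \textit{reads} the sites of $A_\alpha:=x+A_i$. It is \textit{performed} if the states of these sites just before $\tau_\alpha$ form an element of $\ell_i$, or if $A_i$ is empty. In that case the state of $x$ becomes $s_i$. Otherwise nothing changes.

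For $u<v\le0$ and $\xi\in S^\Z$, let $\Phi(\xi,u,v,x)$ denote the state of $x$ obtained from $\xi$ by applying the updates of $]u,v]$. Define $\Phi(\xi,u,v^-,x)$ likewise with $]u,v[$. We use the following standard facts about this graphical construction, see~\cite{Lig,Lig2}.
\begin{itemize}
\item Outside a null event, which we ignore, $\Phi$ is well defined and jointly measurable, and each of the states above depends on finitely many coordinates of $\xi$.
\item For $u<u'<v\le0$, one has $\Phi(\xi,u,v^-,x)=\Phi(\Phi(\xi,u,u',\cdot),u',v^-,x)$.
\item For $t>0$, $\Phi(\xi,-t,0^-,\cdot)$ has the law of $X^\xi_t$, the particle system at time $t$ started from $\xi$. The semigroup $(P_t)$ of this system is Feller.
\end{itemize}

For $v\le0$ and $y\in\Z$, the shift $\sigma_{v,y}$ keeps the points strictly before $v$ and moves $(v,y)$ to the origin:
$$
(\sigma_{v,y}\Psi)(x,i):=\{w-v\,;\,w\in\Psi(x+y,i),\ w<v\}.
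$$
The rules are the same at all sites and times. Hence, for $u<v\le0$,
\begin{equation}\label{e:shift}
\Phi(\xi,u,v^-,y)=\Phi(\xi(y+\cdot),u-v,0^-,0)\circ\sigma_{v,y}.
\end{equation}
For a fixed or random time $v<0$, let $\F^+(v)$ denote the $\sigma$-algebra generated by the restrictions of all the processes $\Psi(x,i)$ to $[v,0[$.

\subsection{Coupling times with ambiguities}

For a set $H$ of updates, let $\perf(\xi,u,H)$ denote the set of those which are performed when the dynamics starts from $\xi$ at time $u$. We identify sets of updates with their indicator functions, and write $\K$ for the corresponding product $\sigma$-algebra.

\begin{definition}[Coupling time with ambiguities]\label{d:ctwa}
A random set $H$ of updates and a random variable $T$ form a \ctwa\ if:
\begin{enumerate}
\item[(a)] almost surely, $-\infty<T<0$, $H$ is finite, and $\tau_\alpha\ge T$ for every $\alpha\in H$;
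\item[(b)] for every update $\alpha$, the event $\{\alpha\in H\}$ belongs to $\F^+(\tau_\alpha)$;
\item[(c)] almost surely, for every $u<T$ and all configurations $\xi$ and $\xi'$,
$$
\perf(\xi,u,H)=\perf(\xi',u,H)\ \Longrightarrow\ \Phi(\xi,u,0^-,0)=\Phi(\xi',u,0^-,0).
$$
\end{enumerate}
If this holds with $H$ empty, $T$ is an ordinary coupling time.
\end{definition}

\begin{definition}[Readings and growth parameter]
The set of readings of $H$ is
$$
D:=\{(\tau_\alpha,y)\,;\,\alpha\in H,\ y\in A_\alpha\}.
$$
The growth parameter is $m:=\E[\#D]$, and $(H,T)$ is subcritical if $m<1$. For $\lambda\ge0$, let
$$
\Lambda_T(\lambda):=\E[\ee^{-\lambda T}],\qquad
\Lambda_H(\lambda):=\E\Big[\sum_{(v,y)\in D}\ee^{-\lambda v}\Big].
$$
\end{definition}

The next notion is used only in theorems~\ref{t:exp} and~\ref{t:corr}.

\begin{definition}[Width]\label{d:width}
Let $a_-$ and $a_+$ be nonnegative integers. For $n\ge0$, let $\G_n$ be the $\sigma$-algebra generated by the processes $\Psi(x,i)$ with $-na_-\le x\le na_+$. The width of $(H,T)$ is finite, and bounded by $(a_-,a_+)$, if:
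\begin{enumerate}
\item[(d)] $H$ is $\G_1$-measurable;
\item[(e)] almost surely, $-a_-\le y\le a_+$ for every $(v,y)\in D$;
\item[(f)] there is a $\G_1\otimes\K$-measurable map $\Theta$ with values in $S$ such that, almost surely, $\Phi(\xi,u,0^-,0)=\Theta(\Psi,\perf(\xi,u,H))$ for every $u<T$ and every $\xi$.
\end{enumerate}
\end{definition}

\section{Statement of the main results}\label{s:stat}

The statements below are theorems 1 to 4 of~\cite{BP07}. In all of them, $(H,T)$ is a subcritical \ctwa, with growth parameter $m$. We write $\pi_B$ for the projection on the sites of $B$. The distance $\dtv$ between two laws is the largest difference between the probabilities they give to an event.

\begin{theorem}[Ergodicity]\label{t:erg}
An ordinary coupling time exists. The particle system has a unique invariant distribution $\mu$, and $X^\xi_t$ converges in law to $\mu$ as $t\to\infty$, for every configuration $\xi$.
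\end{theorem}

\begin{theorem}[Explicit bound]\label{t:bound}
For every configuration $\xi$, finite set $B\subset\Z$ and time $t\ge0$,
$$
\dtv\big(\pi_B(X^\xi_t),\pi_B(\mu)\big)\le\#B\,\inf_{n\ge0}\Big(m^n+\sum_{k=0}^{n-1}\inf_{\lambda\ge0}\Lambda_H(\lambda)^k\Lambda_T(\lambda)\ee^{-\lambda t}\Big).
$$
\end{theorem}

\begin{theorem}[Exponential rate of convergence]\label{t:exp}
Suppose that the width is finite and that $\Lambda_T$ is finite at some positive point. There are constants $c$ and $\lambda>0$ such that the distance in theorem~\ref{t:bound} is at most $c\,\#B\,\ee^{-\lambda t}$, for all $\xi$, $B$ and $t$.
\end{theorem}

\begin{theorem}[Decay of correlations]\label{t:corr}
Suppose that the width is bounded by $(a_-,a_+)$. Let $x\ge1$ be an integer, let $\kappa:=x/(a_-+a_+)$, and let $B$ and $C$ be finite or infinite sets of sites with $\min B\ge x+\max C$. Then
$$
\dtv\big(\pi_{B\cup C}(\mu),\pi_B(\mu)\otimes\pi_C(\mu)\big)\le m^{\kappa-1}\Big(\frac1{1-m^{1/a_-}}+\frac1{1-m^{1/a_+}}\Big).
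$$
If $B$ and $C$ are singletons, this distance is at most $2m^{\kappa-1}$. Here $1/0=\infty$ and $m^\infty=0$.
\end{theorem}

\begin{remark}
In~\cite{BP07}, the sum in theorem~\ref{t:bound} is printed with the range $1\le k\le n$, while the proof given there yields $0\le k\le n-1$, as above. The printed range is a misprint. Indeed, take a single rule with $A_i$ empty, let $H$ be empty, and let $T$ be the time of the last update at site $0$. The printed bound then vanishes, although the distance can equal $\ee^{-r_it}$.
\end{remark}

\section{Proof of the main results}\label{s:proof}

Section~\ref{ss:ren} establishes the renewal inequality. Theorem~\ref{t:erg} follows by taking a limit in it, and theorems~\ref{t:bound} and~\ref{t:exp} by iterating it. Theorem~\ref{t:corr} comes from the same union bound, applied in space.

\subsection{The renewal inequality}\label{ss:ren}

\begin{lemma}[Union bound]\label{l:union}
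Let $(E_v)_{v<0}$ be events whose indicators are jointly measurable in $(v,\Psi)$, and let $q(v):=\P[E_v]$. Then
$$
\P\big[\sigma_{v,y}\Psi\in E_v\text{ for some }(v,y)\in D\big]\le\E\Big[\sum_{(v,y)\in D}q(v)\Big].
$$
\end{lemma}

\begin{proof}[Proof of lemma~\ref{l:union}]
Fix $\alpha=(x,i,k)$ and $y\in A_\alpha$, and write $\tau:=\tau_\alpha$. Condition on $\Psi(x,i,1),\dots,\Psi(x,i,k)$, which fixes $\tau$. The remaining points of $\Psi(x,i)$ form a Poisson process on $]-\infty,\tau[$, since the gaps are independent and exponential. The other processes are unaffected by the conditioning, and each of them splits at the fixed time $\tau$ into two independent Poisson processes. Hence $\sigma_{\tau,y}\Psi$ has law $\P$ and is independent of $\F^+(\tau)$.

The time $\tau$ is $\F^+(\tau)$-measurable, and so is the event $\{\alpha\in H\}$, by~(b). Thus
$$
\P[\alpha\in H,\ \sigma_{\tau,y}\Psi\in E_\tau]=\E[\un\{\alpha\in H\}\,q(\tau)].
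$$
It remains to sum over $\alpha$ and $y$.
\end{proof}

For $t>0$, let
$$
\varphi_t(\xi):=\Phi(\xi,-t,0^-,0),\qquad U_t:=\{\text{the map }\varphi_t\text{ is not constant}\}.
$$
For $t\le0$, let $U_t:=\Omega$. Since $\varphi_t$ depends on finitely many coordinates, its constancy can be tested on a countable dense set of configurations, so the events $U_t$ are jointly measurable. Let $p(t):=\P[U_t]$.

\begin{prop}[Renewal inequality]\label{p:ren}
For every real number $t$,
\begin{equation}\label{e:ren}
p(t)\le\P[T\le-t]+\E\Big[\sum_{(v,y)\in D}p(t+v)\Big].
\end{equation}
\end{prop}

\begin{proof}[Proof of proposition~\ref{p:ren}]
Suppose that $-t<T$, which forces $t>0$, and that $\varphi_t(\xi)\ne\varphi_t(\xi')$. By~(c), some $\alpha\in H$ is performed for exactly one of the configurations $\xi$ and $\xi'$ imposed at time $-t$. By~(a), its time $v:=\tau_\alpha$ is larger than $-t$. Whether $\alpha$ is performed is decided by the states it reads. Hence, for some $y\in A_\alpha$,
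$$
\Phi(\xi,-t,v^-,y)\ne\Phi(\xi',-t,v^-,y).
$$
By~\eqref{e:shift}, this gives $\sigma_{v,y}\Psi\in U_{t+v}$. We have shown that, up to a null event,
$$
U_t\subset\{T\le-t\}\cup\{\sigma_{v,y}\Psi\in U_{t+v}\text{ for some }(v,y)\in D\}.
$$
Lemma~\ref{l:union} with $E_v:=U_{t+v}$ concludes the proof.
\end{proof}

\subsection{End of the proof of theorem~\ref{t:erg}}\label{ss:erg}

For $0<t<t'$, one has $\varphi_{t'}(\xi)=\varphi_t(\Phi(\xi,-t',-t,\cdot))$. So, if $\varphi_t$ is constant, $\varphi_{t'}$ is the same constant. In particular, $p(t)$ decreases to a limit $p(\infty)$. Since $T$ is finite and $\#D$ is integrable, dominated convergence in~\eqref{e:ren} yields
$$
p(\infty)\le m\,p(\infty).
$$
As $m<1$, this forces $p(\infty)=0$. Thus, almost surely, $\varphi_t$ equals a constant $F$ for all large $t$, and
$$
T^*:=-\inf\{t>0\,;\,\varphi_t\text{ is constant}\}
$$
is an ordinary coupling time.

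Let $\eta(x):=F\circ\sigma_{0,x}$ and let $\mu$ be the law of $\eta$, which is translation invariant. By~\eqref{e:shift}, $\Phi(\xi,-t,0^-,x)=\eta(x)$ outside an event of probability $p(t)$. Hence, for every $\xi$, finite set $B$ and $t\ge0$,
\begin{equation}\label{e:tv}
\dtv\big(\pi_B(X^\xi_t),\pi_B(\mu)\big)\le\#B\,p(t).
\end{equation}
It follows that $P_tf(\xi)\to\mu(f)$ for every $\xi$ and every continuous function $f$. By the Feller property, $\mu(P_uf)=\lim_tP_{t+u}f(\xi)=\mu(f)$, so $\mu$ is invariant. If $\nu$ is invariant, then $\nu(f)=\nu(P_tf)\to\mu(f)$, so $\nu=\mu$. This proves theorem~\ref{t:erg}.\qed

\subsection{Proof of theorem~\ref{t:bound}}

For a nonnegative Borel function $f$ on $\R$, let
$$
Mf(t):=\E\Big[\sum_{(v,y)\in D}f(t+v)\Big].
$$
The operator $M$ is linear and monotone, and $M1=m$. With $g(t):=\P[T\le-t]$, inequality~\eqref{e:ren} reads $p\le g+Mp$. Iterating it and using $p\le1$, we get
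\begin{equation}\label{e:iter}
p\le m^n+\sum_{k=0}^{n-1}M^kg\qquad(n\ge0).
\end{equation}
For $\lambda\ge0$, let $e_\lambda(t):=\ee^{-\lambda t}$. Then $Me_\lambda=\Lambda_H(\lambda)e_\lambda$, and $g\le\Lambda_T(\lambda)e_\lambda$ by Markov's inequality. Hence $M^kg\le\Lambda_H(\lambda)^k\Lambda_T(\lambda)e_\lambda$ for every $k$ and $\lambda$. Together with~\eqref{e:tv} and~\eqref{e:iter}, this proves theorem~\ref{t:bound}.\qed

\subsection{Proof of theorem~\ref{t:exp}}

We first check that $\Lambda_H$ is finite near $0$, by essentially the estimate of~\cite[section 4.5]{BP07}. Let $J$ be the finite set of pairs $(x,i)$ such that $x+A_i$ is a nonempty subset of $[-a_-,a_+]$. By~(e), only these pairs contribute to $D$. If $v\ge T$, then $\ee^{-\lambda v}\le\ee^{-2\lambda T}\ee^{\lambda v}$. So (a) and the Cauchy--Schwarz inequality give
\begin{align*}
\Lambda_H(\lambda)&\le\sum_{(x,i)\in J}\#A_i\sum_{k\ge1}\E\big[\ee^{-2\lambda T}\ee^{\lambda\Psi(x,i,k)}\big]\\
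&\le\Lambda_T(4\lambda)^{1/2}\sum_{(x,i)\in J}\#A_i\sum_{k\ge1}\Big(\frac{r_i}{r_i+2\lambda}\Big)^{k/2},
\end{align*}
which is finite for small $\lambda>0$. By dominated convergence, $\Lambda_H(\lambda)\to m<1$ as $\lambda\downarrow0$. Fix $\lambda>0$ with $\Lambda_H(\lambda)<1$ and $\Lambda_T(\lambda)<\infty$. Letting $n\to\infty$ in theorem~\ref{t:bound} gives the result, with $c:=\Lambda_T(\lambda)/(1-\Lambda_H(\lambda))$.\qed

\subsection{Proof of theorem~\ref{t:corr}}\label{ss:corr}

We use the following consequence of the hypotheses.
\begin{enumerate}
\item[(e$'$)] Almost surely, $-a_-\le x\le a_+$ for every $(x,i,k)\in H$ with $A_i\ne\emptyset$.
\end{enumerate}
This is contained in~(e) when every nonempty $A_i$ contains $0$, as in the examples of~\cite{BP07}. The general case is checked in section~\ref{ss:mes}.

Let $\unk$ be a symbol not in $S$, and recall the limit state $F$ of section~\ref{ss:erg}.

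\begin{lemma}[Local approximation]\label{l:loc}
For every $n\ge0$, there is a $\G_n$-measurable random variable $F_n$ such that $F_n\in\{F,\unk\}$ almost surely and $\P[F_n=\unk]\le m^n$.
\end{lemma}

\begin{proof}[Proof of lemma~\ref{l:loc}]
Let $F_0:=\unk$. Given $F_n$, assign the value $F_n\circ\sigma_{v,y}$ to each reading $(v,y)\in D$. If one of these values is $\unk$, let $F_{n+1}:=\unk$. Otherwise, let $Q$ be the set of the updates of $H$ which would be performed if they read the assigned values, and let $F_{n+1}:=\Theta(\Psi,Q)$.

Lemma~\ref{l:union} gives $\P[F_{n+1}=\unk]\le m\,\P[F_n=\unk]$.

By (d) and (e$'$), the sets $H$ and $D$ are almost surely determined by the processes at the sites of $[-a_-,a_+]$. By~(e), each assigned value involves in addition only sites of $[-(n+1)a_-,(n+1)a_+]$. By~(f), $F_{n+1}$ is therefore $\G_{n+1}$-measurable, after a change on a null event.

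Finally, apply lemma~\ref{l:union} to the null event that $T^*=-\infty$ or $F_n\notin\{F,\unk\}$. With~\eqref{e:shift}, this shows that, almost surely, the value assigned to each $(v,y)\in D$ is either $\unk$ or the true state $\Phi(\xi,-t,v^-,y)$ for all large $t$. Since $D$ is finite, on the event $\{F_{n+1}\ne\unk\}$ one has $Q=\perf(\xi,-t,H)$ for all large $t$. By~(f), $F_{n+1}=\varphi_t(\xi)=F$ on this event.
\end{proof}

We now prove the theorem. We may assume that $\kappa>1$, since otherwise the bounds exceed $1$. We may also assume that $a_-$ and $a_+$ are positive. Indeed, the conclusion of lemma~\ref{l:loc} persists when they are replaced by the real numbers $a_\pm+\eps$, and one can let $\eps\downarrow0$ in the resulting bounds. By translation invariance, we take $\max C=0$.

For $j\ge0$, let
$$
n(-j):=\lceil\kappa+j/a_+\rceil-1,\qquad n(x+j):=\lceil\kappa+j/a_-\rceil-1.
$$
For $z\in B\cup C$, let $\hat\eta(z):=F_{n(z)}\circ\sigma_{0,z}$, which is almost surely $\eta(z)$ or $\unk$. For $z\in C$ and $z'\in B$,
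$$
z+n(z)a_+<\kappa a_+=x-\kappa a_-<z'-n(z')a_-.
$$
So $\pi_B(\hat\eta)$ and $\pi_C(\hat\eta)$ depend on disjoint families of Poisson processes, and are independent.

For $L\subset B\cup C$, let $\rho_L$ be the restriction to $S^L$ of the law of $\pi_L(\hat\eta)$. Then $\rho_L\le\pi_L(\mu)$ and $\rho_{B\cup C}=\rho_B\otimes\rho_C$. Hence both $\pi_{B\cup C}(\mu)$ and $\pi_B(\mu)\otimes\pi_C(\mu)$ dominate $\rho_{B\cup C}$. Their distance is at most the missing mass
$$
1-\rho_{B\cup C}(S^{B\cup C})=\P[\hat\eta(z)=\unk\text{ for some }z\in B\cup C]\le\sum_{z\in B\cup C}m^{n(z)}.
$$
Every term is at most $m^{\kappa-1}$, which settles the case of singletons. In general, the sum is at most $m^{\kappa-1}\sum_{j\ge0}(m^{j/a_-}+m^{j/a_+})$, which is the stated bound.\qed

\subsection{A measurability property}\label{ss:mes}

We check (e$'$) for arbitrary rules. Let $\alpha=(x,i,k)$ with $A_i\ne\emptyset$ and $x\notin[-a_-,a_+]$. By~(d), the event $E:=\{\alpha\in H\}$ belongs to $\G_1$. For $\eps>0$, the event $W:=\{\tau_\alpha\ge-\eps\}$ has positive probability and is independent of $\G_1$. By~(b), $E\cap W$ belongs to $\F^+(-\eps)$. If $G\in\G_1$ depends only on points earlier than $-\eps$, it follows that
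$$
\P[E\cap G]\,\P[W]=\P[E\cap W\cap G]=\P[E\cap W]\,\P[G]=\P[E]\,\P[G]\,\P[W].
$$
As $\eps$ varies, these events $G$ form an algebra which generates $\G_1$. So $E$ is independent of itself. Since $\P[E]\le m<1$, we get $\P[E]=0$.\qed

\subsection{Remarks}

First, sections~\ref{ss:ren} and~\ref{ss:erg} make no use of the dimension. All they require of an update is that its outcome be a function of the states it reads. They therefore apply to the setting of~\cite{BP12}, where the lattice is $\Z^d$, an update writes an arbitrary function of the states it reads, and (c) compares the values written by the updates of $H$. One only replaces ``is performed for exactly one of'' by ``writes different values for'' in the proof of proposition~\ref{p:ren}. This gives the existence of a coupling time asserted in theorem~1 of~\cite{BP12}.

Second, $T^*$ is the latest possible ordinary coupling time, and it need not coincide with the time built recursively in~\cite{BP07,BP12}. That recursion remains a natural way to organize a perfect sampling algorithm, a subject on which we make no claim.

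\end{document}
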